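\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\AA{\mathbb{A}}
\newcommand\GG{\mathbb{G}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
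\newcommand\cY{\mathcal{Y}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fU{\mathfrak{U}}
\newcommand\scrM{\mathscr{M}}
\newcommand\scrS{\mathscr{S}}
\newcommand\oM{\overline{\mathscr{M}}}
\newcommand\rZ{\mathrm{Z}}
\newcommand\virt{{\mathrm{virt}}}
\newcommand\ori{\mathrm{or}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Thom{Th}

\begin{document}

\title[Decomposition in algebraic cobordism]{Decomposition of degenerate Gromov--Witten classes in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Chen, Gross and Siebert expressed the virtual class of the stack of
stable logarithmic maps to a degenerate fibre, in rational Chow homology, as a
sum over rigid tropical maps. We lift their formula to derived algebraic
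cobordism with integer coefficients, over a logarithmic point of any rank and
without assuming the target to be simple. The lift is an alternating sum of
virtual classes indexed by chains of bounded tropical types. It holds in
$K$-theory and in every oriented motivic homology theory, and we show that
decomposition along rigid tropical maps fails in every motivic theory that cannot
be oriented. The same method extends the double point relation of Levine and
Pandharipande, in closed form, to all semistable degenerations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================================
\section{Introduction}

\subsection{Statement of results}
A degeneration formula in logarithmic Gromov--Witten theory starts by cutting the
virtual class of the degenerate fibre into pieces labelled by tropical curves.

Let $X_0\to b_0$ be a projective log smooth morphism to the standard log point,
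and let $\scrM(X_0/b_0,\beta)$ be the stack of stable logarithmic maps of class
$\beta$. Such maps tropicalize to maps from metric graphs to a polyhedral complex
$\Delta(X_0)$. The tropical maps of a given type $\tau$ are parameterized by a
polyhedron, and $\tau$ is \emph{rigid} if this polyhedron is a point. Assuming
that the log structure of $X_0$ is Zariski and simple, Abramovich, Chen, Gross
and Siebert \cite[Thm.~1.2]{ACGS1} proved the formula
\begin{equation}\label{eq:ACGS}
[\scrM(X_0/b_0,\beta)]^\virt=\sum_{\tau\text{ rigid}}
\frac{m_\tau}{|\Aut(\tau)|}\,j_{\tau*}[\scrM_\tau(X_0,\beta)]^\virt
\end{equation}
in the Chow group with rational coefficients. Here $\scrM_\tau(X_0,\beta)$ is the
stack of maps marked by $\tau$ and $m_\tau$ is a lattice index. They also split
each term by the curve classes at the vertices, an open and closed decomposition
that we do not record.

Formula \eqref{eq:ACGS} is special to Chow groups, which ignore the overlaps
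between the pieces for reasons of dimension. In $K$-theory it already fails for
constant maps, see \S\ref{ss:cubic}. We determine what replaces it in finer
homology theories, and which theories admit a replacement.

We work in the group $\omega(M)$ generated by projective morphisms from
quasi-smooth derived stacks to $M$, modulo double point relations
(Definition~\ref{def:omega}). An identity in this group implies the same identity
in integral Chow homology, in the $K$-theory of coherent sheaves, and in
algebraic cobordism. Call a type \emph{bounded} if its polyhedron is a polytope.
A \emph{chain} $\varphi=(\tau_0<\dots<\tau_p)$ is a bounded type $\tau_p$ with a
flag of non-empty faces of its polytope, taken up to isomorphism.

\begin{theorem}[The cobordism decomposition formula; Theorem~\ref{thm:main} below]
\label{thm:A}
Let $X_0\to b_0$ be projective and log smooth. Then in
$\omega(\scrM(X_0/b_0,\beta))$ we have
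\[
[\scrM(X_0/b_0,\beta)]^\virt=\sum_{\varphi=(\tau_0<\dots<\tau_p)}
(-1)^p\,j_{\varphi*}[\oM(X_0,\varphi)]^\virt .
\]
\end{theorem}

The terms have the following meaning. The barycentres of the faces in $\varphi$
span a $p$-simplex of tropical maps. Take a rational point of its interior and
rescale it to an integral tropical map $h$. The stable logarithmic maps over a
standard log point with tropicalization exactly $h$ form a stack that is usually
not proper. It is open in the proper, quasi-smooth derived stack
$\oM(X_0,\varphi)$, which has the same virtual dimension as
$\scrM(X_0/b_0,\beta)$ and maps to it by a projective morphism $j_\varphi$. The
compactifications depend on an auxiliary system of fans. The index set and the
signs do not. The numbers $m_\tau$ and $|\Aut(\tau)|$ have been absorbed into the
geometry of the terms.

If $\Delta(X_0)$ is compact, as for a degeneration of a smooth variety without
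boundary, the left-hand side involves no choices. It is then the specialization
of the class of the derived stack of stable maps to the general fibre. If
$\Delta(X_0)$ is not compact, a cobordism class can be defined for the general
fibre only after resolving the toroidal singularities of its moduli problem. The
auxiliary fans provide such a resolution, and the left-hand side depends on them
only through it (Proposition~\ref{prop:class}).

The formula extends to degenerations with several parameters. Let
$b=\Spec(P\to\kk)$ be a log point of positive rank, with cone
$\sigma_B=\Hom(P,\RR_{\ge0})$. Tropical maps now lie over points of $\sigma_B$,
and a chain $\varphi$ determines a simplicial cone of them. For $v\in\Int\sigma_B$
put $\epsilon_v(\varphi)=(-1)^d$ if the interior of this cone meets the fibre over
$v$ in a cell of dimension $d$, and $\epsilon_v(\varphi)=0$ if it misses that
fibre.

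\begin{theorem}[Theorem~\ref{thm:main} below]\label{thm:B}
Let $X\to b$ be projective, integral and log smooth. For every $v\in\Int\sigma_B$
we have in $\omega(\scrM(X/b,\beta))$
\[
[\scrM(X/b,\beta)]^\virt=\sum_{\varphi}\epsilon_v(\varphi)\,
j_{\varphi*}[\oM(X,\varphi)]^\virt .
\]
In particular, the right-hand side does not depend on $v$.
\end{theorem}

Integrality is automatic for $P=\NN$. We do not assume that $P$ is free, or that
the moduli problem is virtually flat over the base.

In Chow homology only the rigid types survive. Theorem~\ref{thm:A} then becomes
\eqref{eq:ACGS}, in a form without denominators and without the simplicity
hypothesis. In $K$-theory the auxiliary choices disappear as well, and there is
one term for each bounded type:
\begin{equation}\label{eq:Kintro}
[\cO^\virt_{\scrM(X_0/b_0,\beta)}]=\sum_{\tau\text{ bounded}}(-1)^{d_\tau}\,
\tilde\jmath_{\tau*}\big[\cO^\virt_{\widetilde\scrS_\tau}\otimes\ori_\tau\big].
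\end{equation}
Here $d_\tau$ is the dimension of the polytope of $\tau$, $\ori_\tau$ is its
orientation line bundle, and $\widetilde\scrS_\tau$ is a cover of virtual degree
$m_\tau$ of the stratum of type $\tau$. See Corollary~\ref{cor:ChowK}.

One would like a decomposition in every homology theory. This is impossible, and
Theorem~\ref{thm:A} covers exactly the motivic theories in which there is one.

\begin{theorem}[Proposition~\ref{prop:realization} and Theorem~\ref{thm:converse}
below]\label{thm:C}
Let $E$ be a commutative motivic ring spectrum over $\kk$.
\begin{enumerate}
\item If $E$ is orientable, Theorems~\ref{thm:A} and~\ref{thm:B} hold in
Borel--Moore $E$-homology. In particular, $[\scrM(X_0/b_0,\beta)]^\virt$ is a sum
of classes supported on the closed strata of rigid type.
\item If $E$ is not orientable, this last statement is false. It fails for a
double point degeneration and a class $\beta$ for which the moduli space is an
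unobstructed local complete intersection scheme.
\end{enumerate}
\end{theorem}

\begin{remark}
Like \eqref{eq:ACGS}, these results concern decomposition only. We do not prove a
gluing formula in cobordism that splits $\oM(X,\varphi)$ into vertex contributions.
\end{remark}

We now discuss related work. Much of the progress since \cite{ACGS1} concerns
gluing, by punctured maps \cite{ACGS2,Wu}, by expansions \cite{Ra,MR} and by
pierced curves \cite{HHS}. These papers work with Chow groups or ordinary
cohomology. Logarithmic virtual structure sheaves were studied by Chou, Herr and
Lee \cite{CHL}, who suggest that a degeneration formula in $K$-theory is within
reach. Alternating sums like \eqref{eq:Kintro} occur in Lee's splitting axiom
\cite{Le} and in Qu's treatment of double point degenerations \cite{Qu}. The Chow
specialization of Theorem~\ref{thm:B} is a form of the displacement rule of Fulton
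and Sturmfels \cite{FS}, used in this context in \cite{Wu}, and we claim no
novelty for it.

On the side of cobordism, Levine and Morel \cite[\S3.1]{LM} express the class of a
normal crossings divisor by power series in Chern classes derived from the formal
group law. Levine and Pandharipande \cite{LP} found the geometric relation for two
smooth components, and Liu \cite{Liu} gave recursive relations for more
components. Guzman \cite{Gu} studies a different group, generated by logarithmic
pairs. One could resolve the moduli problem and apply the formula of Levine and
Morel, obtaining a sum of power series over the strata of the resolution. Our
formula contains no Chern classes, its index set does not depend on a resolution,
and it follows from double point relations alone. To our knowledge it is new even
for a semistable degeneration of varieties (Corollary~\ref{cor:semistable}).

Several ideas are borrowed. The reduction to maps to an Artin fan is that of
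\cite{ACGS1}. The group $\omega$ is the evident extension to stacks of the
precobordism group of Annala and Yokura \cite{AY}, which builds on \cite{LP,LS}.
The signs and the covers in our formulas are modelled on the motivic nearby fibre
\cite{DL} and its tropical description \cite{NPS}. The combinatorial input is a
version of the classical Brianchon--Gram identity.

In \S\ref{sec:prelim} we set up cobordism of derived stacks and define the virtual
class. The main theorem is proved in \S\ref{sec:main}. There we complete the
tangent cones of a cone complex to smooth fans, and lift the Brianchon--Gram
identity to a relation among the associated toric stacks. In \S\ref{sec:ChowK} we
specialize to Chow homology and $K$-theory. The examples in \S\ref{sec:examples}
include the one that proves Theorem~\ref{thm:C},(2).

\subsection{Conventions}
The ground field $\kk$ is algebraically closed of characteristic $0$. Log
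structures are fine and saturated and need not be Zariski. A \emph{stack} is a
derived Artin stack whose truncation is of finite type over $\kk$, unless it is
said to be only locally of finite type. Its diagonal need not be separated. Log
stacks are underived. Fibre products of stacks, and the zero locus $\rZ(s)$ of a
section of a vector bundle, are derived. A morphism from an underived stack to $M$
is the same as a morphism to the truncation of $M$.

A morphism is \emph{projective} if its truncation is representable, proper and
has a relatively ample line bundle. It is \emph{quasi-smooth} if it is locally of
finite presentation with cotangent complex of cohomological Tor-amplitude $\ge-1$.
A stack is quasi-smooth if it is so over $\kk$. Every morphism from a quasi-smooth
stack to a smooth stack is quasi-smooth. We write $\Int$ for relative interiors.

%=====================================================================
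\section{Preliminaries}\label{sec:prelim}

\subsection{Double point cobordism of derived stacks}

\begin{definition}\label{def:omega}
For a stack $M$, let $\omega(M)$ be the abelian group generated by equivalence
classes $[V\to M]$ of projective morphisms with $V$ quasi-smooth, modulo
additivity for disjoint unions and the following relations. Let $W\to M\times\PP^1$
be projective with $W$ quasi-smooth. Let $a,a'$ be sections of line bundles $L,L'$
on $W$ such that $(L\otimes L',aa')$ is isomorphic to the pull-back of
$\cO(\infty)$ with its canonical section. Then
\begin{equation}\label{eq:dp}
[W_0]=[\rZ(a)]+[\rZ(a')]-[\PP_{\rZ(a,a')}(L\oplus\cO)].
\end{equation}
\end{definition}

We omit the morphism to $M$ when it is clear. The case $(L',a')=(\cO,1)$ is the
\emph{homotopy relation} $[W_0]=[W_\infty]$. Composition defines push-forward along
projective morphisms, and fibre product defines pull-back along quasi-smooth
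morphisms. The two commute in cartesian squares. If $M$ is itself quasi-smooth,
$[M]=[M]^\virt$ is the class of the identity.

\begin{proposition}\label{prop:realization}
Let $M$ be Deligne--Mumford, and let $H(M)$ be one of the following groups of its
truncation: the Chow group with integer coefficients; the Grothendieck group $G_0$
of coherent sheaves; the Borel--Moore homology of an oriented commutative motivic
ring spectrum, defined by lisse extension. Then $[f:V\to M]\mapsto f_*[V]^\virt$
defines a homomorphism $\omega(M)\to H(M)$.
\end{proposition}

\begin{proof}
We use the standard formalism of virtual classes, see \cite{Kr,Ma}, \cite{Le,Qu}
and \cite{Kh,KR} respectively. In each theory there are projective push-forwards
and first Chern classes, and tensor products are governed by a formal group law
$F(x,y)=x+y+xy\,G(x,y)$. For a section $a$ of $L$ on a quasi-smooth $V$, the class
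$[\rZ(a)]^\virt$ pushes forward to $x\cap[V]^\virt$, where $x=c_1(L)$. By Quillen's
formula, $[\PP_V(L\oplus\cO)]^\virt$ pushes forward to
$(x^{-1}+\bar x^{-1})\cap[V]^\virt$, where $\bar x$ is the formal inverse and
$x^{-1}+\bar x^{-1}$ is the power series $-G(x,\bar x)$. In the third theory,
power series in Chern classes are pulled back from $B\GG_m^2$.

In the situation of \eqref{eq:dp}, put $x=c_1(L)$ and $y=c_1(L')$. In $H(W)$ we get
\[
[W_0]^\virt=F(x,y)\cap[W]^\virt
=[\rZ(a)]^\virt+[\rZ(a')]^\virt+G(x,y)\cap[\rZ(a,a')]^\virt .
\]
The bundle $L\otimes L'$ is trivial on $\rZ(a,a')$, so $y=\bar x$ there. This
gives \eqref{eq:dp}.
\end{proof}

We need two consequences of \eqref{eq:dp}. In both it matters on which stack the
equality holds.

\begin{lemma}\label{lem:support}
Let $a,a'$ be sections of line bundles on a quasi-smooth stack $V$. In
$\omega(\rZ(aa'))$, the difference $[\rZ(aa')]-[\rZ(a')]$ is the push-forward of a
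class on $\rZ(a)$.
\end{lemma}

\begin{proof}
The sections define a quasi-smooth morphism $V\to[\AA^2/\GG_m^2]$. By pull-back it
suffices to treat the coordinates $a,a'$ on $\AA^2$ by an equivariant
construction. Blow up $\AA^2\times\PP^1$ along $\{a=0\}\times\{\infty\}$. The fibre
over $\infty$ becomes $D+H$, with $D$ exceptional and $H\simeq\AA^2$. Let $W$ be
the strict transform of $\{aa'=0\}\times\PP^1$. It is a Cartier divisor in a smooth
threefold and meets $D$, $H$ and $D\cap H$ properly. We have $W_0=\{aa'=0\}$ and
$W\cap H=\{a'=0\}$, while $W\cap D$ maps to $\{a=0\}$. Now apply \eqref{eq:dp} to
$W\to\{aa'=0\}\times\PP^1$.
\end{proof}

For a vector bundle $E$ on $V$, let $0_E$ be its zero section. A linear map
$E'\to E$ induces $\rZ(0_{E'})\to\rZ(0_E)$. Taking $E'=0$ gives a morphism
$V\to\rZ(0_E)$.

\begin{lemma}\label{lem:zero}
Let $V$ be quasi-smooth and let $s$ be a section of $E$. In $\omega(\rZ(0_E))$ we
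have $[\rZ(0_E)]=[\rZ(s)\to V\to\rZ(0_E)]$. In particular $[\rZ(0_\cO)]=0$.
\end{lemma}

\begin{proof}
A homomorphism $\cO(-1)\to\cO$ on $\PP^1$ vanishing at $\infty$ induces a
projective morphism $\rZ(0_{E\boxtimes\cO(-1)})\to\rZ(0_E)\times\PP^1$. Its fibre
over $0$ is the identity, and its fibre over $\infty$ is the composition
$\rZ(0_E)\to V\to\rZ(0_E)$. So these two have the same class. Next let $\lambda$ be
a section of $\cO(1)$ vanishing only at $\infty$. The homotopy relation for
$\rZ(s\boxtimes\lambda)\to V\times\PP^1$ gives $[\rZ(s)]=[\rZ(0_E)]$ in $\omega(V)$.
For the last claim take $s=1$.
\end{proof}

\subsection{Cone complexes and Artin fans}\label{ss:cones}
Fix a sharp toric monoid $P$ of rank $r\ge1$. Let $B=\Spec\kk[P]$ with its toric
log structure, and let $b\in B$ be the origin. Write $T_B$, $N_B$ and $\sigma_B$
for the torus, the cocharacter lattice and the cone of $B$.

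A cone $\sigma$ comes with a lattice $N_\sigma$ that it spans, a torus $T_\sigma$
and an affine toric variety $W_\sigma$. Our cones will be equipped with a morphism
$\rho:\sigma\to\sigma_B$. A non-zero cone is \emph{horizontal} if $\rho(\sigma)=0$
and \emph{bounded} if $\sigma\cap\ker\rho=0$. For $v\in\Int\sigma_B$ put
$\sigma_v=\Int\sigma\cap\rho^{-1}(v)$ and
\[
\epsilon_v(\sigma)=\begin{cases}(-1)^{\dim\sigma_v}&\text{if $\sigma$ is bounded and }
\sigma_v\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\]
For a $T_\sigma$-variety $V$ we write
\[
\langle V\rangle=[(V\times T_B)/T_\sigma],\qquad g\cdot(x,s)=(gx,\rho(g)^{-1}s).
\]
This stack carries an action of $T_B$. An equivariant morphism $f$ from $V$ to a
$T_B$-variety $Y$ induces $\langle V\rangle\to Y$, $(x,s)\mapsto sf(x)$.

A \emph{cone complex} is a finite complex in the sense of \cite[II.1]{KKMS}. No
cone is glued to itself, but two cones may share several faces. For a cone
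complex $\Sigma$ over $\sigma_B$, the stacks $\langle W_\sigma\rangle$ glue along
open substacks to a stack $\cW_\Sigma$ that is log \'etale over $B$. This is the
relative Artin fan $\cA_\Sigma\times_{\cA_B}B$, where $\cA_B=[B/T_B]$.

Now let $\fM\to B$ be any log smooth log stack. Each of its logarithmic strata,
which we take to be connected, has a cone over $\sigma_B$, defined up to the
monodromy along the stratum. A \emph{chain} of $\fM$ is a stratum with bounded cone
$\tau_p$, together with a monodromy orbit of flags of faces
$0\neq\tau_0\subsetneq\dots\subsetneq\tau_p$. The \emph{barycentre} of a cone is
the sum of the primitive generators of its rays.

\begin{lemma}\label{lem:bary}
There are a canonical projective log modification $\fM'\to\fM$, a simplicial cone
complex $\Sigma$ whose cones correspond to the strata of $\fM'$, and a smooth
strict morphism $\fM'\to\cW_\Sigma$ over $B$. The bounded cones of $\Sigma$
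correspond to the chains of $\fM$, the cone of a chain being spanned by the
barycentres of its members.
\end{lemma}

\begin{proof}
Perform star subdivisions at the barycentres of the horizontal cones of $\fM$, in
order of decreasing dimension and including the rays. Before the step for
dimension $d$, every cone is an iterated pyramid, with previously used barycentres
as apexes, over an original cone $\sigma$ with $\dim(\sigma\cap\ker\rho)\le d$. It
therefore contains at most one of the barycentres used in this step, that of
$\sigma\cap\ker\rho$. So the step is well defined and compatible with face maps and
monodromy. It is projective, like any star subdivision, and it yields the same
description with $d-1$ in place of $d$. At the end every cone is an iterated
pyramid with horizontal apexes over a bounded or zero cone of $\fM$.

Now subdivide in the same way at the barycentres of the bounded cones of $\fM$.
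The resulting cones are simplicial, and the bounded ones are those of the
barycentric subdivisions of the bounded cones of $\fM$. Let $\fM'$ be the
corresponding modification. Label each ray by the dimension of the cone whose
barycentre it contains and by whether it is horizontal. The rays of a cone have
distinct labels. Hence the strata of $\fM'$ have no monodromy, and distinct faces
of a cone belong to distinct strata. The cones thus form a cone complex $\Sigma$,
and the log structure defines a strict morphism $\fM'\to\cW_\Sigma$. It is smooth
because $\fM'$ is log smooth and $\cW_\Sigma$ is log \'etale over $B$.
\end{proof}

We use the same letter $\varphi$ for a chain and its cone.

\subsection{The cobordism class of a logarithmic fibre}
Let $\fM\to B$ be log smooth. Let $\fM_b=\fM\times_Bb$ be the derived fibre and
$\fM^*\subset\fM$ the preimage of $T_B$. For $r=1$ the morphism is flat and $\fM_b$
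is the usual fibre. Even then $\fM_b$ need not be quasi-smooth, so its class has
to be defined.

A \emph{model} of $\fM$ is a triple $(\fN,B',y)$. Here $B'\to B$ is a projective
toric resolution, $y\in B'$ is a torus-fixed point, and $\fN\to\fM$ is a projective
birational morphism from a smooth stack such that $\fN\to B$ lifts to $B'$. The
fibre $\fN_y=\fN\times_{B'}y$ is quasi-smooth. It maps projectively to $\fM_b$,
since $y$ maps to $b$.

\begin{proposition}\label{prop:class}
The class $[\fN_y\to\fM_b]\in\omega(\fM_b)$ depends only on the restriction
$\fN^*\to\fM^*$ of the model over $T_B$.
\end{proposition}

\begin{proof}
We use weak factorization for stacks \cite[Thm.~1.4.1 and \S2.1]{AT}: a projective
birational morphism of smooth stacks, which is an isomorphism over an open
substack $U$, is a composition of blow-ups and blow-downs in smooth centres
disjoint from $U$, and all intermediate stacks are projective over the target.

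\textsc{Step I. Changing $y$.} Two adjacent maximal cones of the fan of $B'$ give
an invariant line $\PP^1\subset B'$ that joins their fixed points and is contracted
to $b$. Apply the homotopy relation to $\fN\times_{B'}\PP^1\to\fM_b\times\PP^1$. Any
two fixed points are joined by a sequence of such lines.

\textsc{Step II. Changing $\fN$.} Two choices with the same $\fN^*$ are dominated
by a third with the same $\fN^*$. So it suffices to compare $\fN$ with its blow-up
$\widetilde\fN$ in a smooth centre $C$ disjoint from $\fN^*$. Relation
\eqref{eq:dp} for the deformation to the normal cone of $C$ shows that
$[\fN]-[\widetilde\fN]\in\omega(\fN)$ is pushed forward from $C$. Restrict to the
chart $\AA^r\subset B'$ centred at $y$, with coordinates $t_1,\dots,t_r$. On each
component of $C$ some $t_i$ vanishes identically. For a quasi-smooth $V$ over this
component, $V_y$ is the zero locus of the zero function on
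$\rZ(t_j:j\ne i)\subset V$. Hence $[V_y]=0$ by Lemma~\ref{lem:zero}.

\textsc{Step III. Changing $B'$.} Weak factorization for the stacks $[B'/T_B]$
connects any two choices by blow-ups in smooth invariant centres. By Step~II we
may assume that $\fN$ maps to all the varieties that occur. Let $B''\to B'$ be one
such blow-up. If $y$ is not in the centre there is nothing to prove. Otherwise let
$c$ be the codimension of the centre at $y$. The fibre $F=B''\times_{B'}y$ is the
derived kernel of $\cO(-1)\to\cO^{\oplus c}$ on $\PP^{c-1}$. Thus $F=\rZ(0_Q)$ for
the quotient bundle $Q$. This bundle has a section vanishing transversally at a
single fixed point $y''$, so $[F]=[y'']$ in $\omega(F)$ by Lemma~\ref{lem:zero}.
Pulling back along the quasi-smooth morphism $\fN_y\to F$ gives
$[\fN_y]=[\fN_{y''}]$.
\end{proof}

We denote this class by $[\fM_b]^\virt$. If $\fM$ has no horizontal cones, then
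$\fM^*$ is smooth and we always take $\fN^*=\fM^*$.

\subsection{Stable logarithmic maps and their virtual class}\label{ss:maps}
Let $X\to b$ be projective, integral and log smooth. The stack of basic stable
logarithmic maps of class $\beta$ is a proper Deligne--Mumford stack
\cite{GS,Wi,ACMW}.

Let $\cA\to\cA_B$ be the Artin fan of the morphism $X\to b$
\cite[Cor.~3.3.5]{ACMW}, and put $\cX=\cA\times_{\cA_B}B$. Then $\cX\to B$ is
integral and log \'etale, hence flat. Thus $\cX_b$ is underived, and $X\to\cX_b$ is
strict and smooth. For any Artin fan, the stack of prestable logarithmic maps to
it is algebraic, locally of finite type and log \'etale over the stack $\mathbf M$
of prestable curves \cite[\S3]{AW}. So the fs fibre product
\[
\fM(\cX/B)=\fM(\cA)\times_{\fM(\cA_B)}(\mathbf M\times B)
\]
is log smooth over $B$. Let $\fM\subset\fM(\cX/B)$ be an open substack of finite
type containing the image of the stable maps of class $\beta$.

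For a derived scheme $S$ over $\fM_b$, with curve $C_S\to\cX_b$, consider the space
of lifts $f:C_S\to X$. Since $X\to\cX_b$ is strict, the truncation of this functor
parameterizes basic logarithmic maps to $X$. From now on
$\scrM=\scrM(X/b,\beta)$ denotes the open part where the map is stable of class
$\beta$. As for ordinary stable maps \cite{STV}, it is a derived Deligne--Mumford
stack by the representability criterion \cite[Thm.~C.0.9]{TV}, and the projection
\[
\varepsilon:\scrM\longrightarrow\fM_b
\]
has cotangent complex $(R\pi_*f^*\Theta_{X/b})^\vee$. Here $\pi$ is the universal
curve and $\Theta_{X/b}$ is the log tangent bundle. So $\varepsilon$ is
quasi-smooth, and it induces the obstruction theory of \cite{GS,ACGS1}.

We make one change to the log structure of $\fM$. In the cone of tropical maps of
a given type, the length of an edge of contact order zero is unconstrained
\cite[\S2.3]{ACGS1}. The basic monoid therefore splits as $Q'\oplus\NN^{E_0}$, where
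$E_0$ is the set of these edges. The splitting is compatible with generization,
and $P$ maps to $Q'$. \emph{We give $\fM$ the log structure with stalks $Q'$.} It
remains log smooth over $B$. A \emph{type} now means a stratum of $\fM$. The
generic map in a stratum has $E_0=\emptyset$, so the cone of the stratum is the
usual cone of tropical maps. No bounded type is lost, since a bounded type has
$E_0=\emptyset$.

Call $X$ \emph{vertical} if it has no horizontal cones, which for $r=1$ means that
$\Delta(X)$ is compact. In that case a tropical map over $0\in\sigma_B$ sends all
vertices to the origin, so its edges of non-zero contact order have length zero.
Hence $\fM$ has no horizontal cones.

\begin{definition}
We put $[\scrM(X/b,\beta)]^\virt=\varepsilon^*[\fM_b]^\virt\in\omega(\scrM)$.
\end{definition}

\begin{remark}\label{rem:class}
(1) Suppose $B$ is smooth and take $B'=B$. A resolution $\fN\to\fM$ pushes $[\fN]$
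to $[\fM]$. It pushes $[\cO_\fN]$ to $[\cO_\fM]$, since toric singularities are
rational. So the images of the virtual class in Chow homology and $K$-theory are
the virtual pull-backs of $[\fM]$ and $[\cO_\fM]$. For $r=1$ these are the usual
virtual class and virtual structure sheaf.

(2) Suppose $X$ is the central fibre of a vertical projective log smooth family
over a curve $C$ \'etale over $\AA^1$. Use the Artin fan of the whole family, over
which that of $X$ is \'etale. The construction above, pulled back to $\fN$, gives a
quasi-smooth stack proper over $C$. Its central fibre represents
$[\scrM]^\virt$, and its other fibres are the derived stacks of ordinary stable
maps to the smooth fibres. This is deformation invariance for our class.
\end{remark}

%=====================================================================
\section{From tangent cones to virtual decomposition}\label{sec:main}

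Until \S\ref{ss:proof}, $\Sigma$ is a simplicial cone complex over $\sigma_B$ and
$\cW=\cW_\Sigma$. We assume $\Sigma$ connected, since its components can be treated
separately.

\subsection{Completing the tangent cones}
For $\sigma\in\Sigma$, the primitive generators of the rays form a basis of
$N_{\sigma,\RR}$. We write $u_i$, $i\in\sigma(1)$, for the coordinates of a vector
$u$ in this basis, and speak of \emph{orthants}, always closed, with respect to
them. The \emph{tangent cone} of $\sigma$ along a face $\tau$ is
\[
C_\tau\sigma=\sigma+\RR\tau=\{u\in N_{\sigma,\RR}: u_i\ge0\text{ for }i\notin\tau(1)\}.
\]

\begin{definition}\label{def:completion}
A \emph{completion} $\Psi$ of $\Sigma$ consists of a smooth projective fan $\Psi_B$
in $N_B$ and, for each $\sigma\in\Sigma$, a smooth complete fan $\Psi_\sigma$ in
$N_\sigma$ refining the orthants, with the following properties.
\begin{enumerate}
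\item If $\tau$ is a face of $\sigma$, then $\Psi_\tau$ is a subfan of
$\Psi_\sigma$. The fans $\Psi_\sigma$ carry strictly convex integral piecewise
linear functions compatible with these inclusions.
\item The map $\rho$ sends each cone of $\Psi_\sigma$ into a cone of $\Psi_B$.
\item The cone $\sigma_B$, and the image under $\rho$ of each orthant of each
$N_{\sigma,\RR}$, are unions of cones of $\Psi_B$.
\end{enumerate}
\end{definition}

For $r=1$, $\Psi_B$ is the fan of $\PP^1$ and (3) is automatic. For faces
$\tau,\tau'$ of a simplicial cone we have $N_\tau\cap N_{\tau'}=N_{\tau\cap\tau'}$.
So the fans $\Psi_\sigma$ are subcomplexes of a single cone complex, which we also
call $\Psi$.

\begin{lemma}
Completions exist.
\end{lemma}

\begin{proof}
Choose $\Psi_B$ satisfying (3), by resolving the fan of a large enough hyperplane
arrangement, and a strictly convex function $\psi_B$ on it. The domains of
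linearity of the functions $\sum_i|u_i|+\psi_B(\rho(u))$ form fans that satisfy all
the conditions except smoothness. They glue to a cone complex, which can be made
smooth by star subdivisions. These preserve the other conditions.
\end{proof}

\begin{construction}\label{con:U}
Fix a completion. Let $Y_B$ and $Y_\sigma$ be the toric varieties of $\Psi_B$ and
$\Psi_\sigma$. The cones contained in $\sigma_B$ define an open subset
$B'\subset Y_B$, which is a projective resolution of $B$. The stacks
$\langle Y_\sigma\rangle$ form an open cover of a smooth stack $\cY$ with a
$T_B$-equivariant morphism
\[
t:\cY\longrightarrow Y_B .
\]
Each cone $c\in\Psi$ defines a smooth irreducible closed stratum $\cS_c\subset\cY$.
On $\langle Y_\sigma\rangle$ it is given by the orbit closure of $c$ if
$c\in\Psi_\sigma$, and it is empty otherwise.

For a face $\tau$ of $\sigma$, let $V_{\tau\sigma}\subset Y_\sigma$ be the open
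subset defined by the cones contained in $C_\tau\sigma$. If $\tau\in\Sigma$ is not
a face of $\sigma$, put $V_{\tau\sigma}=\emptyset$. Define a $T_\sigma$-equivariant
morphism $q_\tau:V_{\tau\sigma}\to W_\sigma$ by
\begin{equation}\label{eq:q}
q_\tau^*z^m=\begin{cases}z^m& m\in\sigma^\vee\cap\tau^\perp,\\
0&m\in\sigma^\vee\smallsetminus\tau^\perp.\end{cases}
\end{equation}
This is the toric projection onto the orbit closure of $\tau$. It is proper, since
$C_\tau\sigma$ is the full preimage of the image of $\sigma$ in
$N_{\sigma,\RR}/\RR\tau$.

Let $\sigma'=\sigma\cap m^\perp$ be a face. The locus $q_\tau^*z^m\ne0$ is empty if
$\tau\not\subset\sigma'$. Otherwise it is defined by the cones in
$C_\tau\sigma\cap m^\perp=C_\tau\sigma'$. Thus
$\langle V_{\tau\sigma}\rangle\to\langle W_\sigma\rangle$ restricts to
$\langle V_{\tau\sigma'}\rangle\to\langle W_{\sigma'}\rangle$, compatibly with
composition of face maps. Gluing gives a smooth stack $\cV_\tau$ and morphisms
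\[
\cY\xleftarrow{\ e_\tau\ }\cV_\tau\xrightarrow{\ q_\tau\ }\cW .
\]
The morphism $e_\tau$ is an open embedding on each chart, hence \'etale. The
morphism $q_\tau$ is projective by Definition~\ref{def:completion},(1). Finally, put
\[
\cU_\tau=(t\circ e_\tau)^{-1}(1)\subset\cV_\tau,\qquad 1\in T_B\subset Y_B.
\]
By equivariance $\cV_\tau$ is a product over $T_B$, so $\cU_\tau$ is smooth.
\end{construction}

For $\tau=0$, the morphism $q_0$ is a log modification and $t\circ e_0$ lifts
$\cV_0\to B$ to $B'$. So for a fixed point $y\in B'$ we obtain
$q_0:(\cV_0)_y\to\cW_b$. If instead $\tau_v\neq\emptyset$ for some
$v\in\Int\sigma_B$, then no non-zero element of $P$ vanishes on $\tau$. By
\eqref{eq:q}, all of $\cV_\tau$ then maps to $\cW_b$.

\subsection{A Brianchon--Gram identity}

\begin{lemma}\label{lem:BG}
Let $\sigma\in\Sigma$, $v\in\Int\sigma_B$ and $K\subset\sigma(1)$. Suppose there is
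$w\in N_{\sigma,\RR}$ with $\rho(w)=v$, $w_i\le0$ for $i\in K$ and $w_i\ge0$ for
$i\notin K$. Then
\[
\sum_{\tau\subset\sigma,\ K\subset\tau(1)}\epsilon_v(\tau)=
\begin{cases}1&K=\emptyset,\\0&K\ne\emptyset.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the Euler characteristic with compact supports of semialgebraic
sets. It is additive and vanishes on half-open intervals. It therefore vanishes on
any set with a semialgebraic map whose non-empty fibres are half-open intervals
\cite[Ch.~4]{vdD}. Take $R\gg0$ and let $Q=\{x:x_i\le R\text{ for all }i\}$. Then
$\epsilon_v(\tau)=\chi(\tau_v\cap Q)$. Indeed, for bounded $\tau$ the set
$\tau_v\subset Q$ is an open cell or empty. If $\tau$ has a horizontal ray, then
$\tau_v\cap Q$ has a factor $(0,R]$. So the sum equals $\chi(\Pi)$, where
\[
\Pi=A\cap\{x:x_i>0\text{ for }i\in K\},\qquad
A=\{x\in Q:\rho(x)=v,\ x_i\ge0\text{ for }i\notin K\}.
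\]
The set $A$ is closed and convex, and contains $w$. If $K=\emptyset$, then $\Pi=A$
is a non-empty polytope and $\chi(\Pi)=1$.

If $K\ne\emptyset$, then $w\notin\Pi$. Consider a ray $s\mapsto w+s(x-w)$, $s\ge0$,
with $x\in\Pi$. The coordinates indexed by $K$ start non-positive and increase
strictly along it. Hence they are all positive exactly on an interval
$(s_0,\infty)$ with $0\le s_0<1$, and the ray lies in $A$ exactly on an interval
$[0,s_1]$ with $1\le s_1<\infty$. The non-empty fibres of the radial projection of
$\Pi$ from $w$ are thus half-open intervals, and $\chi(\Pi)=0$.
\end{proof}

\subsection{Decomposition on the Artin fan}

\begin{theorem}\label{thm:toric}
Let $v\in\Int\sigma_B$, let $\kappa\subset\sigma_B$ be a maximal cone of $\Psi_B$
containing $v$, and let $y\in B'$ be its fixed point. Then in $\omega(\cW_b)$
\[
[(\cV_0)_y\to\cW_b]=\sum_{\tau\in\Sigma}\epsilon_v(\tau)\,[\cU_\tau\to\cW_b].
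\]
\end{theorem}

\begin{proof}
All sums run over the $\tau$ with $\epsilon_v(\tau)\ne0$. Restricting $e_\tau$ and
$q_\tau$ to the fibres over $y$, define a homomorphism
\[
\delta:\omega(\cY_y)\longrightarrow\omega(\cW_b),\qquad
\delta(\alpha)=q_{0*}e_0^*\alpha-\sum_\tau\epsilon_v(\tau)\,q_{\tau*}e_\tau^*\alpha .
\]

\textsc{Step I. The theorem says that $\delta[\cY_y]=0$.} The closure of a
one-parameter subgroup in $\Int\kappa$ gives, after reparameterization, a morphism
$\PP^1\to Y_B$ sending $0$ to $1$ and $\infty$ to $y$. If $\epsilon_v(\tau)\ne0$,
then $\cV_\tau$ maps to $\cW_b$, and $\cV_\tau\times_{Y_B}\PP^1$ is a quasi-smooth
stack projective over $\cW_b\times\PP^1$. The homotopy relation gives
$[\cU_\tau]=[(\cV_\tau)_y]=q_{\tau*}e_\tau^*[\cY_y]$.

\textsc{Step II. The class $[\cY_y]$ comes from strata.} Let $\AA^r\subset Y_B$ be
the chart of $\kappa$, with coordinates $t_1,\dots,t_r$, and let
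$Z_i=\rZ(t_1,\dots,t_i)$ in $Z_0=t^{-1}(\AA^r)$. We claim that $[Z_i]\in\omega(Z_i)$
is a sum of push-forwards of classes on closed strata of $Z_0$ on which
$t_1,\dots,t_i$ vanish. For $i=0$ take the stratum $Z_0$ itself.

The class $[Z_i]$ is the pull-back of $[Z_{i-1}]$. By induction it is therefore an
integral combination of classes $[\rZ(t_i|_V)\to Z_i]$, where $V$ is quasi-smooth
and projective over a closed stratum $\cS$ on which $t_1,\dots,t_{i-1}$ vanish. If
$t_i|_\cS=0$, such a class is zero by Lemma~\ref{lem:zero}. Otherwise $t_i|_\cS$ is
a product, with repetitions, of the canonical sections of the closed strata
$\cS'\subset\cS$ of codimension one on which $t_i$ vanishes. By repeated use of
Lemma~\ref{lem:support}, $[\rZ(t_i|_V)]$ is a sum of push-forwards from the stacks
$V\times_\cS\cS'$. These map to $Z_i$ through $\cS'$, which proves the claim.

Since $Z_r=\cY_y$, it now suffices to show that $\delta$ kills the push-forward of
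any $\alpha\in\omega(\cS_c)$, where $c\in\Psi$ satisfies $t(\cS_c)=y$. This
condition means that $\rho(\Int c)\subset\Int\kappa$.

\textsc{Step III. Restriction to a stratum.} Choose $u\in\Int c$, and let
$\eta\in\Sigma$ be the smallest cone with $c\in\Psi_\eta$. For each
$\sigma\supset\eta$ we regard $u$ as a vector in $N_{\sigma,\RR}$. Its non-zero
coordinates are exactly those indexed by $\eta(1)$. Put
\[
K_\sigma=\{i\in\sigma(1):u_i\le0\},\qquad
\cS_{c,\sigma}=e_\sigma^{-1}(\cS_c)\subset\cV_\sigma .
\]
We claim that for every $\tau\in\Sigma$, including $\tau=0$,
\begin{equation}\label{eq:strata}
e_\tau^{-1}(\cS_c)=\coprod_{\sigma\supset\eta,\tau;\ K_\sigma\subset\tau(1)}\cS_{c,\sigma}
\qquad\text{as stacks over }\cS_c\times\cW .
\end{equation}

We check this on the chart of a cone $\sigma'\supset\tau$. The left-hand side is
non-empty there if and only if $\eta\subset\sigma'$ and $u\in C_\tau\sigma'$. This
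happens if and only if some face $\sigma$ of $\sigma'$ occurs in the index set of
\eqref{eq:strata}. Such a face is unique, as it must be spanned by $\tau$ and
$\eta$. Suppose it exists. Then $u_i>0$ for $i\in\sigma(1)\smallsetminus\tau(1)$.
Since $\Psi_{\sigma'}$ refines the orthants, these coordinates are non-negative on
every cone containing $c$. Such a cone therefore lies in $C_\tau\sigma'$ if and
only if it lies in $C_\sigma\sigma'$. So the orbit closure of $c$ meets
$V_{\tau\sigma'}$ and $V_{\sigma\sigma'}$ in the same variety. If
$m\in(\sigma')^\vee$ vanishes on $\tau$ but not on $\sigma$, then
$\langle m,u\rangle>0$, and $z^m$ vanishes on this variety. By \eqref{eq:q},
$q_\tau$ and $q_\sigma$ agree on it. These identifications commute with restriction
to faces of $\sigma'$, which proves \eqref{eq:strata}.

\textsc{Step IV. Cancellation.} Each $\cS_{c,\sigma}$ maps to $\cW_b$, because no
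non-zero element of $P$ vanishes on $u\in N_{\sigma,\RR}$. It is underived, so its
morphism to $\cW_b$ is determined by its morphism to $\cW$. Hence \eqref{eq:strata}
gives
\[
\delta(\alpha)=\sum_{\sigma\supset\eta}n_\sigma\,q_{\sigma*}e_\sigma^*\alpha,\qquad
n_\sigma=\mathbf 1_{K_\sigma=\emptyset}
-\sum_{\tau\subset\sigma,\ K_\sigma\subset\tau(1)}\epsilon_v(\tau).
\]
Let $O\subset N_{\eta,\RR}$ be the orthant containing $u$. Its image meets
$\Int\kappa$, so it contains $\kappa$ by Definition~\ref{def:completion},(3). Choose
$w\in O$ with $\rho(w)=v$. For every $\sigma\supset\eta$, this vector satisfies the
hypothesis of Lemma~\ref{lem:BG} with $K=K_\sigma$. Thus all $n_\sigma$ vanish.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
Let $\fM$ and $\scrM$ be as in \S\ref{ss:maps}. Take $\fM'\to\cW=\cW_\Sigma$ from
Lemma~\ref{lem:bary} and choose a completion of $\Sigma$. The stack
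\[
\fN=\fM'\times_\cW\cV_0
\]
is smooth, is a projective log modification of $\fM$, and maps to $B'$. We use its
restriction $\fN^*$ to define the virtual class. If $X$ is vertical then
$\fN^*=\fM^*$, so this is the canonical class. For a chain $\varphi$ whose interior
maps to $\Int\sigma_B$, put
\[
\fU_\varphi=\fM'\times_\cW\cU_\varphi,\qquad
\oM(X,\varphi)=\scrM\times_{\fM_b}\fU_\varphi .
\]
The stack $\fU_\varphi$ is smooth of dimension $\dim\fM-r$ and projective over
$\fM_b$. So $\oM(X,\varphi)$ is quasi-smooth, and its projection $j_\varphi$ to
$\scrM$ is projective.

\begin{theorem}\label{thm:main}
Let $X\to b$ be projective, integral and log smooth. For every completion and every
$v\in\Int\sigma_B$ we have
\[
[\scrM(X/b,\beta)]^\virt=\sum_\varphi\epsilon_v(\varphi)\,
j_{\varphi*}[\oM(X,\varphi)]^\virt
\]
in $\omega(\scrM(X/b,\beta))$. The sum runs over the finitely many chains of $\fM$.
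\end{theorem}

\begin{proof}
Pull back Theorem~\ref{thm:toric} along the smooth morphism $\fM'_b\to\cW_b$ and
push forward to $\fM_b$. The triple $(\fN,B',y)$ is a model of $\fM$, and the
bounded cones of $\Sigma$ are the chains. With Proposition~\ref{prop:class} we
obtain
\[
[\fM_b]^\virt=\sum_\varphi\epsilon_v(\varphi)\,[\fU_\varphi\to\fM_b].
\]
Now apply $\varepsilon^*$.
\end{proof}

This is Theorem~\ref{thm:B}. For $P=\NN$ and $v=1$, a chain with $p+1$ members has
$\epsilon_v(\varphi)=(-1)^p$, which gives Theorem~\ref{thm:A}. The proof used only
that $\fM\to B$ is log smooth and that $\varepsilon$ is quasi-smooth. It applies to
any moduli problem with these two properties.

\subsection{The modular meaning of the terms}\label{ss:modular}
Let $h$ be a lattice point in $\Int\varphi$. Regard the standard log point
$O^\dagger$ as lying over $b$ by $p\mapsto(1,\langle p,\rho(h)\rangle)$. The stack
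$\cU_\varphi$ has a dense open point, the fibre over $1$ of
$\langle T_\varphi\rangle\simeq T_B$. Let $\fU_\varphi^\circ\subset\fU_\varphi$ be its
preimage.

\begin{proposition}\label{prop:modular}
For a scheme $S$, the $S$-points of $\fU_\varphi^\circ$ are the log morphisms
$S\times O^\dagger\to\fM$ over $B$ whose tropicalization at each geometric point is
$h$, up to monodromy.
\end{proposition}

\begin{proof}
Log morphisms from $S\times O^\dagger$ lift uniquely along log modifications, so we
may replace $\fM$ by $\fM'$. A morphism with tropicalization $h$ consists of a
morphism from $S$ to the stratum of $\varphi$ and a homomorphism
$\cM\to\cO_S^\times\oplus\NN$ from the pulled back log structure, with second
component $h$. The first component is a \emph{splitting}, that is, a retraction
$\cM\to\cO_S^\times$. The morphism lies over $B$ if and only if the splitting sends
$z^p$ to $1$ for all $p\in P$. We call such splittings \emph{normalized}.

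The stratum of $\varphi$ in $\cW$ is $[T_B/T_\varphi]$. Its tautological
$T_\varphi$-torsor is the torsor of splittings, and the map from this torsor to $T_B$
records their values on the $z^p$. The open point of $\cU_\varphi$ maps to the point
$1$ of $[T_B/T_\varphi]$. So a lift of $S$ to $\fU_\varphi^\circ$ is exactly a
normalized splitting.
\end{proof}

Where no node has contact order zero, the log structure of $\fM$ is the basic one.
By the universal property of basic maps, the corresponding open part of
$\scrM\times_{\fM_b}\fU_\varphi^\circ$ has as its truncation the stack of stable
logarithmic maps to $X$ over $S\times O^\dagger$ with tropicalization $h$. This is
the description given in the introduction.

%=====================================================================
\section{Chow homology and \texorpdfstring{$K$}{K}-theory}\label{sec:ChowK}

In this section $v\in\Int\sigma_B$ is \emph{general}, meaning that it lies in no
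image $\rho(\sigma)$, $\sigma\in\Sigma$, of dimension less than $r$. For $r=1$ this
is no condition.

\subsection{Covers of the strata}
Let $\tau$ be a bounded type with $\tau_v\ne\emptyset$, and put
\[
m_\tau=[N_B:\rho(N_\tau)],\qquad d_\tau=\dim\tau_v=\dim\tau-r .
\]
Let $\fS_\tau$ be the normalization of the closure of the stratum. The cone $\tau$
forms a local system on $\fS_\tau$, and $\det N_\tau$ defines a line bundle
$\ori_\tau$. Over the open stratum, the normalized splittings form a torsor under
$G_\tau=\ker(T_\tau\to T_B)$, a group with $m_\tau$ components. The components of
the fibres give an \'etale cover of degree $m_\tau$. Let $\widetilde\fS_\tau$ be the
normalization of $\fS_\tau$ in this cover. Define
\[
j_\tau:\scrS_\tau=\scrM\times_{\fM_b}\fS_\tau\to\scrM,\qquad
\tilde\jmath_\tau:\widetilde\scrS_\tau=\scrM\times_{\fM_b}\widetilde\fS_\tau\to\scrM .
\]
Virtual pull-back from $\fS_\tau$ and $\widetilde\fS_\tau$ gives these stacks
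virtual classes and virtual structure sheaves. None of this depends on a completion.

For a chain $\varphi$ with largest member $\tau$, let $\fS_\varphi\to\fS_\tau$ be the
finite \'etale cover parameterizing the flags in the monodromy orbit $\varphi$.

\begin{lemma}\label{lem:stein}
The morphism $\fU_\varphi\to\fM$ factors through a projective morphism
$g:\fU_\varphi\to\widetilde\fS_\tau\times_{\fS_\tau}\fS_\varphi$ with $Rg_*\cO=\cO$.
The general fibre of $g$ has dimension $d_\tau$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:modular}, a point of $\fU_\varphi^\circ$ is a point of the
stratum $\tau$ with a flag in the orbit $\varphi$ and a normalized splitting. This
defines $g$ on $\fU_\varphi^\circ$. It extends because $\fU_\varphi$ is normal and the
target is finite over $\fM$.

The other statements are smooth-local on $\fM$. So we may work over
$\langle W_\sigma\rangle$ for a cone $\sigma$ of $\fM$, and treat one flag in $\sigma$
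representing $\varphi$ at a time. As $\rho$ has rank $r$ on $\tau$, we have
$\langle W_\sigma\rangle=[W_\sigma/G]$ with $G=\ker(T_\sigma\to T_B)$. Let $\sigma'$
run through the cones of the subdivision of $\sigma$ that contain $\varphi$. The
fans on the $C_\varphi\sigma'$ fit together to a fan with support $\sigma+\RR\tau$.
Let $V$ be its toric variety. Then $\fU_\varphi$ corresponds to $[U/G]$, where $U$ is
the closure of $G$ in $V$, mapping to the orbit closure of $\tau$ in $W_\sigma$ by
the toric projection. The cover $\widetilde\fS_\tau$ corresponds to the
normalization of this orbit closure in $G/G_\tau^0$, with $G^0_\tau$ the identity
component.

The map $G\to G/G_\tau^0$ is bijective on components and has connected fibres of
dimension $d_\tau$. On each component, $g$ is therefore a proper toric morphism
given by a surjection of lattices, and $g_*\cO=\cO$. The preimage of an affine toric
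chart has a fan with convex support, so the higher direct images vanish
\cite[Thm.~9.2.3]{CLS}.
\end{proof}

\subsection{The two specializations}

\begin{corollary}\label{cor:ChowK}
Let $X\to b$ be projective, integral and log smooth, and let $v$ be general. The
images of $[\scrM(X/b,\beta)]^\virt$ in the Chow group with integer coefficients and
in $G_0$ are
\[
\sum_{\tau:\ d_\tau=0}m_\tau\,j_{\tau*}[\scrS_\tau]^\virt
\qquad\text{and}\qquad
\sum_{\tau}(-1)^{d_\tau}\,\tilde\jmath_{\tau*}
\big[\cO^\virt_{\widetilde\scrS_\tau}\otimes\ori_\tau\big],
\]
where $\tau$ runs over the bounded types with $\tau_v\ne\emptyset$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:realization} to Theorem~\ref{thm:main}, and group the
chains by their largest member $\tau$. Virtual pull-back commutes with projective
push-forward, by \cite[Thm.~4.1]{Ma} for cycles and by derived base change for
sheaves. So we can compute the contribution of $\tau$ on $\fS_\tau$ or
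$\widetilde\fS_\tau$.

By Lemma~\ref{lem:stein}, the cycle $[\fU_\varphi]$ pushes forward to zero if
$d_\tau>0$. If $d_\tau=0$, then $\rho$ is injective on $\tau$, so the monodromy is
trivial and exactly one $\varphi$ has $\varphi_v\ne\emptyset$. For this chain
$\epsilon_v(\varphi)=1$, and $\fU_\varphi\to\fS_\tau$ has degree $m_\tau$. This proves
the first formula.

The flags with largest member $\tau$ cut the open polytope $\tau_v$ into open cells.
Let $C^i$ be the permutation local system of the $i$-dimensional cells, with
coefficients in $\kk$. By Lemma~\ref{lem:stein}, the contribution of $\tau$ in
$K$-theory is $\sum_i(-1)^i[\cO_{\widetilde\fS_\tau}\otimes C^i]$. A monodromy
transformation that preserves a flag fixes its barycentres, hence fixes its cell
pointwise. The cells can thus be oriented invariantly, and the $C^i$ become the
terms of the cellular complex computing $H^*_c(\tau_v)$. This cohomology is the
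orientation local system in degree $d_\tau$. The second formula follows.
\end{proof}

For $r=1$, the types with $d_\tau=0$ are the rigid ones, and $m_\tau$ is the
multiplicity of \cite{ACGS1}. If $X_0$ is simple, the stack of $\tau$-marked maps to
$\cX_b$ has degree $|\Aut(\tau)|$ over its image \cite[\S3.3]{ACGS1}. With
Remark~\ref{rem:class},(1), the first formula therefore gives \eqref{eq:ACGS} after
passing to rational coefficients. The second is \eqref{eq:Kintro}.

%=====================================================================
\section{Examples}\label{sec:examples}

Let $\beta_0$ be the class of constant maps of genus zero with three marked points
of contact order zero. Such a logarithmic map factors uniquely through the base of
the curve, and it is unobstructed. Hence $\scrM(X_0/b_0,\beta_0)=X_0$. The rigid types
correspond to the irreducible components of $X_0$.

\subsection{Semistable degenerations}
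Let $X\to\AA^1$ be a projective morphism from a smooth variety whose central fibre
$X_0=D_1\cup\dots\cup D_n$ is a reduced simple normal crossings divisor. Near $X_0$
there is a smooth morphism $X\to\cW_\Sigma$, where $\Sigma$ consists of the faces
$\tau_I$ of $\RR^n_{\ge0}$ and $\rho(u)=\sum u_i$. This complex is simplicial, so
Theorem~\ref{thm:toric} applies without subdividing.

There is a natural completion, cut out by the hyperplanes
\[
u_i+u_{i+1}+\dots+u_j=0,\qquad1\le i\le j\le n .
\]
This is the Weyl fan of type $A_n$, with simple roots $u_i$ and highest root $\rho$.
It is smooth and projective, and the positive orthant is a chamber, so $\cV_0=\cW$.
Put $U_I=X\times_\cW\cU_{\tau_I}$. This is a smooth projective scheme of the same
dimension as $X_0$, mapping to $D_I=\bigcap_{i\in I}D_i$. Its fibre over a point of
the open stratum is the permutohedral variety of dimension $|I|-1$. For $I=\{i\}$,
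the region $\{\rho=0,\ u_j\ge0\text{ for }j\ne i\}$ is a single cone, and
$U_{\{i\}}=D_i$.

\begin{corollary}\label{cor:semistable}
We have $[X_0]=\sum_{I\ne\emptyset}(-1)^{|I|-1}[U_I\to X_0]$ in $\omega(X_0)$. In the
algebraic cobordism ring of $\kk$, a smooth fibre satisfies
\[
[X_t]=\sum_{I\ne\emptyset}(-1)^{|I|-1}[U_I].
\]
\end{corollary}

\begin{proof}
The first formula is the pull-back of Theorem~\ref{thm:toric}. Push it to a point.
Classes in the cobordism ring of $\kk$ are determined by Chern numbers \cite{LM},
and the Chern numbers of the virtual tangent bundle are constant in the family.
\end{proof}

For $n=2$ this is the double point relation of \cite{LP}.

\subsection{A cubic surface degenerating to three planes}\label{ss:cubic}
Take the degeneration of a cubic surface considered in \cite[\S5.2]{ACGS1}. The three
components are planes blown up in $6$, $3$ and $0$ points. They meet in three
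rational curves through one triple point. Each $U_{\{i,j\}}$ is a ruled surface over
the double curve, blown up once above the triple point. The surface $U_{\{1,2,3\}}$ is
the toric del Pezzo surface of degree $6$. For the pairs $(c_1^2,c_2)$,
Corollary~\ref{cor:semistable} reads
\[
(3,9)+(6,6)+(9,3)-3\cdot(7,5)+(6,6)=(3,9),
\]
and these are the Chern numbers of a cubic surface. The rigid terms alone would give
$(18,18)$, and hence $\chi(\cO)=3$ instead of $1$. So non-rigid types contribute
already in $K$-theory.

\subsection{The need for an orientation}
Let $E$ be a commutative ring object in the stable motivic homotopy category of
$\kk$. An \emph{orientation} is a class in $\widetilde E^{2,1}(\PP^\infty)$ that
restricts to the suspension of the unit on $\PP^1$.

We recall the formalism of \cite{DJK}. For a quasi-projective scheme
$p:Y\to\Spec\kk$ and a virtual vector bundle $\xi$ on $Y$, put
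$E(Y,\xi)=[\Thom(\xi),p^!E]$. These groups have proper push-forwards, which commute
with restriction to open subschemes. A local complete intersection $Y$ with virtual
tangent bundle $T_Y$ has a fundamental class $[Y]\in E(Y,T_Y)$, compatible with
restriction to open subschemes. For smooth $Y$, purity gives
$E(Y,T_Y+\xi)\simeq[\Thom(\xi),p^*E]$, and $[Y]$ corresponds to the unit.

Let $X^{(n)}$ be the blow-up of $\PP^n\times\AA^1$ along $H\times\{0\}$, where $H$ is
a hyperplane. Its central fibre is $X_0^{(n)}=D_1\cup D_2$, where $D_1\simeq\PP^n$ has
normal bundle $L=\cO(-1)$ and $D_1\cap D_2=H$. For the class $\beta_0$, the moduli
space is $X_0^{(n)}$ and the closed strata of rigid type are $D_1$ and $D_2$.

\begin{theorem}\label{thm:converse}
Suppose that for every $n\ge1$ the class $[X_0^{(n)}]$ is a sum of classes pushed
forward from $D_1$ and $D_2$. Then $E$ is orientable.
\end{theorem}

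\begin{proof}
Fix $n$ and write $[X_0^{(n)}]=i_{1*}\alpha_1+i_{2*}\alpha_2$. The virtual tangent
bundle restricts to $T_{D_1}+L-\cO$ on $D_1$. By purity, $\alpha_1$ is a morphism
\[
\theta:\Thom(L-\cO)\longrightarrow p^*E\qquad\text{over }\PP^n .
\]
On a standard affine chart, a trivialization of $L$ turns $\theta$ into an element of
$E^{0,0}(\AA^n)=E^{0,0}(\kk)$. Away from $H$, the class $\alpha_1$ restricts to the
fundamental class. Each chart has a rational point outside $H$, so this element is
a unit.

By Mayer--Vietoris, multiplication by $\theta$ is therefore a Thom isomorphism for $L$
over every linear subspace $\PP^m\subset\PP^n$. The Thom spaces of $L$ and $L^{-1}$
agree, because the complements of their zero sections are isomorphic over the base.
The Thom space of $\cO(1)$ on $\PP^m$ is $\PP^{m+1}/\AA^{m+1}$. We obtain isomorphisms
\[
E^{*,*}(\PP^m)\simeq\widetilde E^{*+2,*+1}(\PP^{m+1}),\qquad m\le n,
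\]
compatible with restriction to linear subspaces. Hence if
$E^{*,*}(\PP^m)\to E^{*,*}(\PP^{m-1})$ is surjective, so is
$E^{*,*}(\PP^{m+1})\to E^{*,*}(\PP^m)$. The first map is surjective for $m=1$, and $n$
is arbitrary, so all these maps are surjective. The suspension of the unit thus
lifts to a compatible system of classes in $\widetilde E^{2,1}(\PP^m)$. By the Milnor
exact sequence this system comes from a class on $\PP^\infty$, which is an
orientation.
\end{proof}

This proves Theorem~\ref{thm:C},(2). It applies, for instance, to the sphere spectrum
and to hermitian $K$-theory. Part~(1) follows from
Proposition~\ref{prop:realization} and Theorem~\ref{thm:main}: every bounded type has
a rigid face, so each $j_\varphi$ has image in a closed stratum of rigid type.

%=====================================================================
\begin{thebibliography}{ACMW}

\bibitem[ACGS1]{ACGS1} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert:
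\emph{Decomposition of degenerate Gromov--Witten invariants},
Compos.\ Math.~\textbf{156} (2020), 2020--2075.

\bibitem[ACGS2]{ACGS2} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert:
\emph{Punctured logarithmic maps}, Mem.\ Eur.\ Math.\ Soc.~\textbf{15}; arXiv:2009.07720.

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus, J.~Wise:
\emph{Boundedness of the space of stable logarithmic maps},
J.\ Eur.\ Math.\ Soc.~\textbf{19} (2017), 2783--2809.

\bibitem[AT]{AT} D.~Abramovich, M.~Temkin:
\emph{Functorial factorization of birational maps for qe schemes in characteristic 0},
Algebra Number Theory~\textbf{13} (2019), 379--424.

\bibitem[AW]{AW} D.~Abramovich, J.~Wise:
\emph{Birational invariance in logarithmic Gromov--Witten theory},
Compos.\ Math.~\textbf{154} (2018), 595--620.

\bibitem[AY]{AY} T.~Annala, S.~Yokura:
\emph{Bivariant algebraic cobordism with bundles}, Algebr.\ Geom.~\textbf{10} (2023).

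\bibitem[CHL]{CHL} Y.-C.~Chou, L.~Herr, Y.-P.~Lee:
\emph{The log product formula in quantum $K$-theory}, arXiv:2012.09379.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck:
\emph{Toric varieties}, Amer.\ Math.\ Soc.~2011.

\bibitem[DJK]{DJK} F.~D\'eglise, F.~Jin, A.~Khan:
\emph{Fundamental classes in motivic homotopy theory},
J.\ Eur.\ Math.\ Soc.~\textbf{23} (2021), 3935--3993.

\bibitem[DL]{DL} J.~Denef, F.~Loeser:
\emph{Geometry on arc spaces of algebraic varieties},
in: European Congress of Mathematics (Barcelona, 2000), Vol.~I, Birkh\"auser 2001.

\bibitem[Dr]{vdD} L.~van den Dries:
\emph{Tame topology and o-minimal structures}, Cambridge Univ.\ Press 1998.

\bibitem[FS]{FS} W.~Fulton, B.~Sturmfels:
\emph{Intersection theory on toric varieties}, Topology~\textbf{36} (1997), 335--353.

\bibitem[GS]{GS} M.~Gross, B.~Siebert:
\emph{Logarithmic Gromov--Witten invariants},
J.\ Amer.\ Math.\ Soc.~\textbf{26} (2013), 451--510.

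\bibitem[Gu]{Gu} J.~Guzman:
\emph{Logarithmic cobordism and Donaldson--Thomas invariants}, preprint, 2025.

\bibitem[HHS]{HHS} L.~Herr, D.~Holmes, P.~Spelier:
\emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat:
\emph{Toroidal embeddings I}, Lecture Notes in Math.~339, Springer 1973.

\bibitem[Kh]{Kh} A.~Khan:
\emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[KR]{KR} A.~Khan, C.~Ravi:
\emph{Generalized cohomology theories for algebraic stacks}, arXiv:2106.15001.

\bibitem[Kr]{Kr} A.~Kresch:
\emph{Cycle groups for Artin stacks}, Invent.\ Math.~\textbf{138} (1999), 495--536.

\bibitem[Le]{Le} Y.-P.~Lee:
\emph{Quantum $K$-theory, I: Foundations}, Duke Math.\ J.~\textbf{121} (2004), 389--424.

\bibitem[LM]{LM} M.~Levine, F.~Morel: \emph{Algebraic cobordism}, Springer 2007.

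\bibitem[LP]{LP} M.~Levine, R.~Pandharipande:
\emph{Algebraic cobordism revisited}, Invent.\ Math.~\textbf{176} (2009), 63--130.

\bibitem[Liu]{Liu} C.~L.~Liu:
\emph{Equivariant algebraic cobordism and double point relations}, arXiv:1110.5282.

\bibitem[LS]{LS} P.~Lowrey, T.~Sch\"urg:
\emph{Derived algebraic cobordism}, J.\ Inst.\ Math.\ Jussieu~\textbf{15} (2016), 407--443.

\bibitem[Ma]{Ma} C.~Manolache:
\emph{Virtual pull-backs}, J.\ Algebraic Geom.~\textbf{21} (2012), 201--245.

\bibitem[MR]{MR} D.~Maulik, D.~Ranganathan:
\emph{Logarithmic enumerative geometry for curves and sheaves}, arXiv:2311.14150.

\bibitem[NPS]{NPS} J.~Nicaise, S.~Payne, F.~Schroeter:
\emph{Tropical refined curve counting via motivic integration},
Geom.\ Topol.~\textbf{22} (2018), 3175--3234.

\bibitem[Qu]{Qu} F.~Qu:
\emph{Virtual pullbacks in $K$-theory}, Ann.\ Inst.\ Fourier~\textbf{68} (2018), 1609--1641.

\bibitem[Ra]{Ra} D.~Ranganathan:
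\emph{Logarithmic Gromov--Witten theory with expansions},
Algebr.\ Geom.~\textbf{9} (2022), 714--761.

\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en, G.~Vezzosi:
\emph{Derived algebraic geometry, determinants of perfect complexes, and applications
to obstruction theories for maps and complexes},
J.\ Reine Angew.\ Math.~\textbf{702} (2015), 1--40.

\bibitem[TV]{TV} B.~To\"en, G.~Vezzosi:
\emph{Homotopical algebraic geometry II: geometric stacks and applications},
Mem.\ Amer.\ Math.\ Soc.~\textbf{193} (2008), no.~902.

\bibitem[Wi]{Wi} J.~Wise:
\emph{Moduli of morphisms of logarithmic schemes},
Algebra Number Theory~\textbf{10} (2016), 695--735.

\bibitem[Wu]{Wu} Y.~Wu:
\emph{Splitting of Gromov--Witten invariants with toric gluing strata}, arXiv:2103.14780.

\end{thebibliography}
\end{document}
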